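\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Gradient estimates on uniformly rectifiable interfaces for degenerate and singular parabolic equations with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove gradient estimates on rough hypersurfaces for equations modeled on $u_t-\dv(|\nabla u|^{p-2}\nabla u)=\mu$, where $\mu$ is a signed measure and $p>\frac{2n}{n+1}$. If $\mu$ is carried by $E\times\RR$ with $E\subset\RR^n$ uniformly rectifiable, the nontangential maximal function of $|\nabla u|^{p-1}$ satisfies the same weak $(1,1)$ and $L^q$ bounds as the gradient of the caloric single layer potential. For $p\ge2$ we obtain local bounds on moving interfaces given by regular Lip$(1,1/2)$ graphs. These estimates lie beyond the pointwise theory, since the Riesz potential of a surface density is infinite on the surface.
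\end{abstract}

\tableofcontents

\section{Introduction and main results}

We study the size of the gradient, on and near a rough hypersurface, of solutions to
\begin{equation}\label{eq}
u_t-\dv A(\nabla u)=\mu\qquad\text{in } D.
\end{equation}
The set $D\subset\RR^n\times\RR$ is open, $n\geq2$, and $\mu$ is a signed measure of finite total variation $\|\mu\|$, extended by zero outside $D$. The model case is $A(\xi)=|\xi|^{p-2}\xi$.

The gradient of $u$ is controlled pointwise by a caloric Riesz potential of $|\mu|$. This was proved by Kuusi and Mingione \cite{KM1,KM3} for $p>2-\frac1{n+1}$, and by Dong and Zhu \cite{DZ} for $\frac{2n}{n+1}<p\le2-\frac1{n+1}$. Integral estimates with respect to Lebesgue measure are given in \cite{BPS,PS}. Neither kind of result gives a bound on a hypersurface $\Sigma$ that carries the source. Indeed, $\Sigma$ is a Lebesgue null set, and if $\mu=g\sigma$ with $\sigma$ the surface measure, then the potential diverges at $\sigma$-a.e.\ point where $g\neq0$.

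For linear equations the gradient nevertheless belongs to $L^q(\sigma)$ whenever $g$ does, $1<q<\infty$, because of cancellation in the kernel. For the Laplacian this is the theorem of Coifman, McIntosh and Meyer \cite{CMM} and its extension to uniformly rectifiable sets (see \cite{DS}). For the heat equation it is due to Lewis and Murray \cite{LM} and Hofmann \cite{H} on graphs, and was extended to parabolic uniformly rectifiable sets in \cite{B1}. The nonlinear results on surface sources that we know from the literature concern stationary equations with bounded densities: a BMO bound for the gradient \cite{BPU}, and a Lipschitz bound for $C^2$ interfaces and regular positive densities when $p<2$ \cite{Lip}. The recent weak-$L^1$ estimate for the derivative of the flux in \cite{DKM} is also stationary, and is an estimate in the bulk. The purpose of this paper is to prove the single layer bounds for \eqref{eq}, where no kernel is available.

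We assume throughout that
\[
p>\frac{2n}{n+1},
\]
which is the range in which the model equation has a fundamental solution. The field $A$ is continuous on $\RR^n$ and smooth away from the origin, and for $\xi\ne0$, $\zeta\in\RR^n$ and $k\geq0$,
\begin{equation}\label{struct}
|D^kA(\xi)|\le M_k|\xi|^{p-1-k},\qquad \langle DA(\xi)\zeta,\zeta\rangle\geq M_0^{-1}|\xi|^{p-2}|\zeta|^2 .
\end{equation}
We refer to $n$, $p$ and the $M_k$ as the \emph{data}.

For $z=(x,t)$ and $\lambda,r>0$, the intrinsic cylinder
\[
\Cy^\lambda_r(z)=B_r(x)\times(t-\lambda^{2-p}r^2,\,t+\lambda^{2-p}r^2)
\]
is a ball for the metric $d_\lambda(z,z')=\max\{|x-x'|,\lambda^{\frac{p-2}2}|t-t'|^{\frac12}\}$. We call $\lambda$ the \emph{level}, and omit it from all notation when $\lambda=1$. A \emph{vertical plane} is a hyperplane of $\RR^{n+1}$ parallel to the time axis. If $\sigma$ is a Radon measure with support $\Sigma$ and $z\in\Sigma$, we set
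\[
\gamma_\lambda(z,r)^2=\inf_{P\text{ vertical}}\ \fint_{\Cy^\lambda_r(z)}\frac{\dist(\cdot,P)^2}{r^2}\,d\sigma .
\]

\begin{definition}\label{defUR}
The set $\Sigma$ is \emph{uniformly rectifiable at level $\lambda$}, with constant $M$, if for all $z\in\Sigma$ and $r>0$,
\begin{gather*}
M^{-1}\lambda^{2-p}r^{n+1}\le\sigma(\Cy_r^\lambda(z))\le M\lambda^{2-p}r^{n+1},\\
\int_0^r\int_{\Cy^\lambda_r(z)}\gamma_\lambda(z',\varrho)^2\,d\sigma(z')\frac{d\varrho}\varrho\le M\lambda^{2-p}r^{n+1}.
\end{gather*}
\end{definition}

At level $1$ this is the parabolic uniform rectifiability of Hofmann, Lewis and Nystr\"om (see \cite{HLN,B2}). The other levels correspond to dilations of time. In each of the following examples $M$ is independent of the level.

\begin{itemize}
\item[(E1)] Let $\Sigma=E\times\RR$ and $\sigma=\mathcal H^{n-1}|_E\otimes dt$, where $E\subset\RR^n$ is an unbounded uniformly rectifiable set of dimension $n-1$ \cite{DS}, for instance any Lipschitz graph. All levels $\lambda>0$ are allowed.
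\item[(E2)] If $p=2$, every set that is uniformly rectifiable at level $1$ is so at all levels.
\item[(E3)] Let $p\geq2$, let $\Sigma=\{x_n=\psi(y,t)\}$ with $y\in\RR^{n-1}$, and let $\sigma=dy\,dt$. Assume that $\psi$ is a regular Lip$(1,1/2)$ function, that is, $\psi$ is Lipschitz for $d$ and $D_t^{1/2}\psi$ is in parabolic BMO. All levels $\lambda\geq1$ are allowed.
\end{itemize}

To check (E3), recall that such graphs are uniformly rectifiable at level $1$, with $M$ controlled by the two norms of $\psi$ (see \cite{H,HLN} and \cite[Section 1]{B2}). Passing to level $\lambda$ replaces $\psi$ by $\psi(y,at)$ with $a=\lambda^{2-p}\le1$. This does not increase the Lipschitz constant. By the John--Nirenberg inequality, it multiplies the BMO norm of the half derivative by at most $Ca^{1/2}\log(e/a)\le C$.

We work with solutions obtained as limits of approximations \cite{BG,BDGO}, and use only the following properties of them. Put $m=\max\{1,p-1\}$.

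\begin{definition}
A \emph{solution} of \eqref{eq} is a limit in $L^m_{\rm loc}(D)$ of weak (energy) solutions $u_j$ with data $\mu_j\in L^\infty_{\rm loc}(D)$, where $\mu_j\rightharpoonup\mu$ and $\limsup_j|\mu_j|(K)\le|\mu|(K)$ for every compact $K\subset D$.
\end{definition}

Since $\nabla u$ need not be defined on $\Sigma$, we measure it through
\[
\Phi_\lambda(u;z,r)=\inf_{c\in\RR}\Big(\fint_{\Cy^\lambda_r(z)}\Big|\frac{u-c}{\lambda r}\Big|^m dx\,dt\Big)^{1/m}
\]
and the sharp maximal function
\[
u^\#_{D,\lambda_0}(z)=\inf\big\{\lambda>\lambda_0:\ \Phi_\lambda(u;z,r)\le1\text{ whenever }\Cy^\lambda_r(z)\Subset D\big\}.
\]
We write $u^\#$ when $D=\RR^{n+1}$ and $\lambda_0=0$. The datum is measured by
\[
\MM\mu(z)=\inf\big\{\lambda>0:\ |\mu|(\Cy^\lambda_r(z))\le\lambda r^{n+1}\text{ for all }r>0\big\}.
\]
For $p=2$ these are the parabolic versions of Calder\'on's maximal function and of the fractional maximal function of order one.

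The basic result is an inequality of good-$\lambda$ type on $\Sigma$. No relation between $\mu$ and $\Sigma$ is assumed.

\begin{theorem}\label{T1}
For every $L_0\geq1$ there is $L_2=L_2({\rm data},L_0)\geq L_0$ with the following property. Given $M\geq1$ and $\varepsilon>0$, there is $\delta=\delta({\rm data},L_0,M,\varepsilon)>0$ such that, if $\Sigma$ is uniformly rectifiable at level $\lambda$ with constant $M$, $z_0\in\Sigma$, and $u$ is a solution in $\Cy^\lambda_{25r}(z_0)$ with $\Phi_\lambda(u;z_0,24r)\le L_0$, then
\[
\sigma\Big(\Big\{z\in\Cy^\lambda_{5r}(z_0):\ \sup_{0<\varrho\le5r}\Phi_\lambda(u;z,\varrho)>L_2,\ \ \MM\mu(z)\le\delta\lambda\Big\}\Big)\le\varepsilon\,\sigma(\Cy^\lambda_r(z_0)).
\]
\end{theorem}

For global estimates we need a condition at infinity. A solution in $\RR^{n+1}$ is called a \emph{potential} of $\mu$ if
\begin{equation}\label{marc}
|\{|u|>k\}|\le C_0\,k^{-p_*}\|\mu\|^{1+\frac pn}\quad\text{for all }k>0,\qquad p_*=p-1+\frac pn .
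\end{equation}
This is the classical bound of \cite{BG,BDGO}, whose proof is recalled in Lemma \ref{Lcomp}. It holds with $C_0=C_0({\rm data})$ for the solution of the Cauchy problem obtained by mollifying $\mu$, extended by zero to earlier times. Note that $p_*>m$.

\begin{theorem}\label{T2}
{\rm(i)} Let $\Sigma$ be uniformly rectifiable with constant $M$ at all levels $\lambda\geq\lambda_0>0$. Let $z_0\in\Sigma$, $D=\Cy^{\lambda_0}_{2R}(z_0)$ and $D'=\Cy^{\lambda_0}_R(z_0)$. If $u$ is a solution in $D$ with $\Phi_{\lambda_0}(u;z_0,2R)\le1$, then for $0<q<\infty$,
\[
\|u^\#_{D,\lambda_0}\|_{L^q(D',\sigma)}\le C\,\big\|\max\{\lambda_0,\MM\mu\}\big\|_{L^q(D,\sigma)},
\]
where $C=C({\rm data},M,q)$. The same holds with $L^{q,\infty}$ in place of $L^q$.

{\rm(ii)} Let $\Sigma$ be uniformly rectifiable with constant $M$ at all levels, and let $u$ be a potential of $\mu$. Then for $p-1<q<\infty$,
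\[
\sup_{\lambda>0}\lambda^{p-1}\sigma(\{u^\#>\lambda\})\le C\|\mu\|,\qquad \|u^\#\|_{L^q(\sigma)}\le C\|\MM\mu\|_{L^q(\sigma)},
\]
where $C$ depends in addition on $C_0$.
\end{theorem}

We now turn to sources on the interface. If $\mu$ is carried by $\Sigma$, then $\nabla u$ is continuous off $\Sigma$. We fix an aperture $a>1$ and define, for $(x,t)\in\Sigma$,
\[
N(\nabla u)(x,t)=\sup\big\{|\nabla u(x',t)|:\ |x'-x|<a\,d((x',t),\Sigma)\big\}.
\]
The truncated version $N_R$ has the additional restriction $|x'-x|<R/4$.

\begin{theorem}\label{T3}
Let $\mu$ be carried by $\Sigma$, and let $1<q<\infty$.

{\rm(i)} If $\Sigma$ is as in {\rm(E1)} or {\rm(E2)} and $u$ is a potential of $\mu$, then
\[
\|N(\nabla u)^{p-1}\|_{L^{1,\infty}(\sigma)}\le C\|\mu\|.
\]
If moreover $\mu=g\sigma$, then
\[
\|N(\nabla u)^{p-1}\|_{L^q(\sigma)}\le C\|g\|_{L^q(\sigma)}.
\]

{\rm(ii)} Let $\Sigma$ be as in {\rm(E3)}, let $\lambda_0\geq1$, and let $u,D,D'$ be as in Theorem \ref{T2}{\rm(i)}. Then
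\[
\|N_R(\nabla u)^{p-1}\|_{L^{1,\infty}(D',\sigma)}\le C\lambda_0^{p-1}\sigma(D)+C|\mu|(D).
\]
If moreover $\mu=g\sigma$, then
\[
\|N_R(\nabla u)^{p-1}\|_{L^q(D',\sigma)}\le C\lambda_0^{p-1}\sigma(D)^{1/q}+C\|g\|_{L^q(D,\sigma)}.
\]
The constants depend only on the data, $M$, $a$, $q$ and, in {\rm(i)}, $C_0$.
\end{theorem}

\begin{remark}
No smallness is required of the interface, and no sign of the datum. Some rectifiability is needed already in the linear theory: for the Laplacian, the $L^2$ bound on an Ahlfors regular set forces uniform rectifiability \cite{NTV}. We do not treat general moving graphs when $p<2$, nor the existence of nontangential limits.
\end{remark}

Level set inequalities involving a fractional maximal function of the datum come from the elliptic theory of Mingione \cite{M2}, Phuc \cite{P}, and Nguyen and Phuc \cite{NP}. Their use at intrinsic levels follows Acerbi and Mingione \cite{AM}. For Lebesgue measure such inequalities follow from a comparison at a single scale. On $\Sigma$ all scales contribute, and the comparison errors are not summable.

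We deal with this as follows. Where $\MM\mu$ is small compared with the slope of $u$, the solution is almost affine and the slope changes slowly from one scale to the next. On a stopping time region in which the slope is almost constant, we replace $u$ by a smooth function glued from solutions of the homogeneous equation on Whitney cylinders. The comparison estimate is linear in $\mu$ and these cylinders have bounded overlap, so the new right-hand side is a small Carleson measure. A trace estimate for a perturbed heat equation then shows that the slope rarely drifts.

Comparison with homogeneous solutions on a whole grid goes back to \cite{M1}. The geometric stopping conditions and the approximating graph are adapted from David and Semmes \cite{DS} and from \cite{B2}. The integrations by parts in Section \ref{S3} are of the kind used by Dahlberg \cite{Da} and by Hofmann and Lewis \cite{HL}.

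Section \ref{S2} contains the comparison estimates and Section \ref{S3} the trace estimate. Sections \ref{S4}, \ref{S5} and \ref{S6} contain the proofs of the three theorems, in order.

\section{Comparison estimates}\label{S2}

We first record the effect of a change of level. Put
\[
\vartheta=\min\Big\{1,\ 1-\frac{(2-p)(n+1)}2\Big\},
\]
which is positive exactly when $p>\frac{2n}{n+1}$. Let $\lambda=\Lambda\lambda'$ with $\Lambda\geq1$. The smallest cylinder of level $\lambda'$ centered at $z$ that contains $\Cy_r^\lambda(z)$ has radius $\tilde r=r\max\{1,\Lambda^{(2-p)/2}\}$, and
\begin{equation}\label{lev1}
\lambda r^{n+1}=\Lambda^\vartheta\lambda'\tilde r^{\,n+1}.
\end{equation}
If $\Cy^\lambda_r(z)\subset\Cy^{\lambda'}_{r'}(z')$, a comparison of volumes gives
\begin{equation}\label{lev2}
\Phi_\lambda(u;z,r)^m\le\Lambda^{-\vartheta}(r'/\tilde r)^{n+2+m}\,\Phi_{\lambda'}(u;z',r')^m .
\end{equation}
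It follows from \eqref{lev1} that, for $\delta\le1/2$,
\begin{equation}\label{lev3}
\MM\mu(z)\le\delta\lambda\quad\Longrightarrow\quad|\mu|(\Cy^\lambda_r(z))\le(2\delta)^\vartheta\lambda r^{n+1}\quad\text{for all }r>0 .
\end{equation}

The function
\begin{equation}\label{scal}
(\lambda r)^{-1}u(x_0+rx,\ t_0+\lambda^{2-p}r^2t)
\end{equation}
solves \eqref{eq} with the field $\lambda^{1-p}A(\lambda\xi)$, which again satisfies \eqref{struct}, and with the pulled back measure divided by $\lambda r^{n+1}$. We may therefore work at level $1$ in the rest of this section. A \emph{homogeneous solution} is a weak solution with $\mu=0$. We use the following known regularity result.

\begin{lemma}\label{Lreg}
Let $w$ be a homogeneous solution in $\Cy_r(z)$ with $\Phi(w;z,r)\le L$. There are $C_L\geq1$ and $\alpha\in(0,1)$, depending only on the data and $L$, such that $|\nabla w|\le C_L$ in $\Cy_{r/2}(z)$ and
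\[
|\nabla w(z_2)-\nabla w(z_1)|+\frac{|w(z_2)-w(z_1)-\nabla w(z_1)\cdot(x_2-x_1)|}{d(z_1,z_2)}\le C_L\Big(\frac{d(z_1,z_2)}r\Big)^\alpha
\]
for distinct $z_1,z_2\in\Cy_{r/2}(z)$.
\end{lemma}

The bound for $\sup|w-c|$ in terms of the $L^m$ norm is in \cite[Chapter V, Theorems 4.1 and 5.1]; for $p<2$ it uses $p>\frac{2n}{n+1}$. The energy inequality then bounds $\nabla w$ in $L^p$. For the boundedness and H\"older continuity of $\nabla w$ see \cite[Chapters VIII and IX]{DB}, and \cite{KM1,KM2} for general fields. The estimate for time increments of $w$ follows by testing the equation with a spatial mollifier of radius comparable to $d(z_1,z_2)$, since $A(\nabla w)$ is H\"older continuous.

Set $\theta(z,r)=r^{-n-1}|\mu|(\overline{\Cy_r(z)})$. It is essential below that the first estimate of the next lemma is linear in $\theta$.

\begin{lemma}\label{Lcomp}
Let $u$ be a solution near $\overline{\Cy_r(z)}$, and let $\theta=\theta(z,r)\le1$. There is a homogeneous solution $w$ in $\Cy_r(z)$ such that
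\[
\fint_{\Cy_r(z)}|u-w|\le C\theta r,\qquad\Big(\fint_{\Cy_r(z)}|u-w|^m\Big)^{1/m}\le C\theta^{1/m}r,
\]
with $C=C({\rm data})$.
\end{lemma}

\begin{proof}
We may take $z=0$ and $r=1$. Let $w_j$ be the homogeneous solution in $\Cy_1$ that agrees with $u_j$ on the parabolic boundary. Put $v_j=u_j-w_j$ and $\theta_j=|\mu_j|(\Cy_1)$, and let $T_k$ be the truncation at heights $\pm k$. Testing the difference of the equations with $T_k(v_j)$ gives
\[
\sup_t\int_{B_1}\int_0^{v_j}T_k(\tau)\,d\tau\,dx+\int_{\Cy_1}\langle A(\nabla u_j)-A(\nabla w_j),\nabla T_k(v_j)\rangle\le2k\theta_j .
\]
Both terms are nonnegative. Dividing by $k$ and letting $k\to0$, we get $\sup_t\|v_j(t)\|_{L^1}\le2\theta_j$. This is all that is needed for $p\le2$.

For $p>2$ we also have $\int|\nabla T_k(v_j)|^p\le Ck\theta_j$. By the Gagliardo--Nirenberg inequality,
\[
k^{p+\frac pn}|\{|v_j|>k\}|\le C\sup_t\|T_k(v_j)\|_{L^1}^{\frac pn}\int_{\Cy_1}|\nabla T_k(v_j)|^p\le Ck\,\theta_j^{1+\frac pn}.
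\]
Since $p_*>m$ and $(1+p/n)/p_*\geq1/m$, we conclude that $\limsup_j\|v_j\|_{L^m}\le C\theta^{1/m}$.

In both cases $w_j$ is bounded in $L^m(\Cy_1)$. By Lemma \ref{Lreg}, a subsequence converges locally uniformly, together with its gradients, to a homogeneous solution $w$. Fatou's lemma completes the proof.
\end{proof}

For a smooth function $f$ we use the pointwise quantity
\[
|f|_r=r^{-1}|f|+|\nabla f|+r|D^2f|+r|f_t|.
\]

\begin{lemma}\label{Llin}
For $L\geq1$ there are $\beta_0>0$ and $C$, depending only on the data and $L$, with the following property. Let $\frac12\le|\xi|\le L$, and let $w_1,w_2$ be homogeneous solutions in $\Cy_r(z)$ with $\Phi(w_i-\xi\cdot x;z,r)\le\beta_0$. Then $w_1,w_2$ are smooth in $\Cy_{r/2}(z)$, and
\[
\sup_{\Cy_{r/4}(z)}|w_1-w_2|_r\le\frac Cr\fint_{\Cy_r(z)}|w_1-w_2|.
\]
\end{lemma}

\begin{proof}
Take $r=1$. By Lemma \ref{Lreg} and interpolation, $|\nabla w_i-\xi|\le\frac14$ in $\Cy_{1/2}(z)$ if $\beta_0$ is small. On this range of gradients $A$ is smooth and uniformly elliptic. Schauder theory \cite{Li} shows that the $w_i$ are smooth in $\Cy_{1/2}(z)$, with bounds in $\Cy_{1/3}(z)$. Their difference solves a linear uniformly parabolic equation with the smooth coefficient matrix $\int_0^1DA(\tau\nabla w_1+(1-\tau)\nabla w_2)\,d\tau$. The claim is the interior estimate for this equation.
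\end{proof}

\begin{proposition}\label{Pflat}
For $L\geq1$ there is $L^*=L^*({\rm data},L)\geq L$ with the following property. For each $\beta\in(0,1)$ there is $h_0\in(0,\frac14)$, and for each $h\in(0,h_0]$ there is $\delta_0>0$, such that the following holds. If $u$ is a solution near $\overline{\Cy_r(z)}$ with $\Phi(u;z,r)\le L$ and $\theta(z,r)\le\delta_0$, and if $z'\in\Cy_{r/4}(z)$, then there is $\xi$ with $|\xi|\le L^*$ and
\begin{align*}
\Phi(u;z',\varrho)&\le L^*&&\text{for }hr\le\varrho\le r/4,\\
\Phi(u-\xi\cdot x;z',\varrho)&\le\beta&&\text{for }hr\le\varrho\le h_0r.
\end{align*}
\end{proposition}

\begin{proof}
The function $w$ of Lemma \ref{Lcomp} satisfies $\Phi(w;z,r)\le L+C$. Put $\xi=\nabla w(z')$. By Lemma \ref{Lreg} there is $C'=C'({\rm data},L)$ such that $|\xi|\le C'$ and, for $hr\le\varrho\le r/4$,
\[
\Phi(u-\xi\cdot x;z',\varrho)\le C'(\varrho/r)^\alpha+Ch^{-n-3}\delta_0^{1/m}.
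\]
Take $L^*=L+2C'+1$, and choose first $h_0$ and then $\delta_0$.
\end{proof}

\section{A trace estimate for a perturbed heat equation}\label{S3}

In this section $x=(y,s)\in\RR^{n-1}\times\RR$ and $H=\{s=0\}\subset\RR^{n+1}$. The symbols $\nabla$ and $D^2$ refer to all space variables. For a function $\nu\geq0$ we set
\[
[\nu]=\int_{\RR^{n+1}}\nu+\sup_{z\in H,\ r>0}r^{-n-1}\int_{\Cy_r(z)}\nu .
\]

\begin{lemma}\label{Ltrace}
Let $\mathsf a$ be a constant matrix whose symmetric part is positive definite. There are $\kappa_0>0$ and $C$, depending only on $n$ and on the extreme eigenvalues of that symmetric part, such that the following holds for $0<\kappa\le\kappa_0$ and $\beta,\eta>0$. Suppose that $v,\Theta,f\in C_c^\infty(\RR^{n+1})$ and $\cR\in C_c^\infty(\RR^{n+1};\RR^n)$ satisfy
\begin{equation}\label{pert}
v_t-\dv(\mathsf a\nabla v)=f+\dv\cR+v_s\Theta_t-\Theta_sv_t
\end{equation}
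and the following conditions:
\begin{itemize}
\item[\rm(a)] $|\nabla v|\le\eta$ and $|\Theta_s|\le\kappa$;
\item[\rm(b)] $|sf|\le\beta$ and $[\,|f|\,]\le\beta$;
\item[\rm(c)] $[\nu_\Theta]\le\kappa^2$, where $\nu_\Theta=|s||D^2\Theta|^2+|s|\Theta_t^2+|s|^{-1}\Theta_s^2+|s|^3\Theta_{st}^2$;
\item[\rm(d)] $|\cR|\le\kappa|\nabla v|$ and, for all $z,z'$,
\[
|\cR(z)-\cR(z')|\le\kappa|\nabla v(z)-\nabla v(z')|+\eta|\nabla\Theta(z)-\nabla\Theta(z')|.
\]
\end{itemize}
Then $\|\nabla v\|_{L^2(H)}\le C(\beta+\kappa\eta)$.
\end{lemma}

\begin{proof}
A linear change of the space variables that preserves $H$ turns $\dv(\mathsf a\nabla v)$ into $\Delta v$. The hypotheses persist up to constant factors, except that $\partial_s$ in \eqref{pert}, (a) and (c) becomes the derivative $\partial_e$ in a fixed direction $e=(e',1)$. Let $\cF$ denote the right-hand side of \eqref{pert}.

We take the Fourier transform in $(y,t)$, with dual variables $(\zeta,\tau)$, and denote $\partial_s$ by a prime. Let $\omega=(|\zeta|^2+i\tau)^{1/2}$, so that $\operatorname{Re}\omega\geq|\omega|/\sqrt2$. Then $\omega^2\hat v-\hat v''=\hat\cF$. Define the finite quantities
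\begin{align*}
\mathbf B^2&=\int\big(|\omega|^2|\hat v(0)|^2+|\hat v'(0)|^2\big)\,d\zeta\,d\tau,\\
\mathbf S^2&=\int|s|\big(|\omega|^4|\hat v|^2+|\omega|^2|\hat v'|^2+|\hat v''|^2\big)\,ds\,d\zeta\,d\tau,\\
\|G\|_*^2&=\int|s|\big(|\nabla G|^2+|D_t^{1/2}G|^2\big)\approx\int|s|\big(|\omega|^2|\hat G|^2+|\hat G'|^2\big).
\end{align*}
Clearly $\|\nabla v\|_{L^2(H)}\le C\mathbf B$ and $\|\nabla v\|_*+\||s|^{1/2}v_t\|_2\le C\mathbf S$.

\smallskip
\noindent\textbf{1. The right-hand side.} We claim that $\|\nabla\Theta\|_*\le C\kappa$. The term with $D^2\Theta$ is covered by (c). For the half derivatives of $\nabla_y\Theta$ and of $\Theta_e$ we use (c) together with, respectively,
\[
|\tau||\zeta|^2\le\tau^2+|\zeta|^4,\qquad|s||\tau|\le|s|^{-1}+|s|^3\tau^2 .
\]
This proves the claim. The integral $\int|D_t^{1/2}G|^2dt$ is a constant multiple of $\iint|G(t)-G(t')|^2|t-t'|^{-2}dt\,dt'$. Hence (d) gives
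\begin{equation}\label{Rstar}
\|\cR\|_*\le C\kappa(\mathbf S+\eta),\qquad\|\cR\|_{L^2(H)}\le C\kappa\mathbf B .
\end{equation}
Combining this with (a), (b) and (c), we obtain
\begin{equation}\label{Fw}
\||s|^{1/2}\cF\|_2\le C(\beta+\kappa\eta+\kappa\mathbf S).
\end{equation}

\smallskip
\noindent\textbf{2. The estimate for $\mathbf S$.} For $s>0$,
\[
\hat v(s)=\hat v(0)e^{-\omega s}+\int_0^\infty G(s,s')\hat\cF(s')\,ds',\qquad G(s,s')=\frac{e^{-\omega|s-s'|}-e^{-\omega(s+s')}}{2\omega}.
\]
We have $|\omega G|\le C\min\{1,|\omega|s'\}e^{-|\omega||s-s'|/\sqrt2}$, and therefore
\[
|\omega|^2(s/s')^{1/2}|G(s,s')|\le C|\omega|e^{-|\omega||s-s'|/2}.
\]
Young's inequality, and the same argument for $s<0$, yield
\[
\int|s||\omega|^4|\hat v|^2ds\le C|\omega|^2|\hat v(0)|^2+C\int|s||\hat\cF|^2ds.
\]
The term of $\mathbf S$ with $\hat v''$ is then controlled by the equation. For the term with $\hat v'$ we use
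\[
\int|s||\hat v'|^2ds=|\hat v(0)|^2-\operatorname{Re}\int|s|\hat v''\overline{\hat v}\,ds .
\]
By \eqref{Fw} we arrive at
\begin{equation}\label{Sest}
\mathbf S\le C(\mathbf B+\beta+\kappa\eta+\kappa\mathbf S).
\end{equation}

\smallskip
\noindent\textbf{3. The estimate for $\mathbf B$.} Put $P^\pm G=\int_0^\infty e^{-\omega s}\hat G(\pm s)\,ds$. Solving the ordinary differential equation on the whole line gives
\[
2\omega\hat v(0)=P^+\cF+P^-\cF,\qquad2\hat v'(0)=P^+\cF-P^-\cF .
\]
By symmetry it suffices to estimate $\|P^+\cF\|_2$. Two integrations by parts show that
\[
P^+(\dv\cR)=-\hat\cR_n(0)+(i\zeta,\omega)\cdot\int_0^\infty se^{-\omega s}(\omega\hat\cR-\hat\cR')\,ds.
\]
By the Cauchy--Schwarz inequality and \eqref{Rstar},
\[
\|P^+(\dv\cR)\|_2\le C\kappa(\mathbf B+\mathbf S+\eta).
\]

We treat the other terms by duality. Let $\phi\in C_c^\infty(H)$ be real with $\|\phi\|_2=1$, and define $h$ for $s\geq0$ by $\hat h=e^{-\bar\omega s}\hat\phi$. The pairing of $P^+G$ with $\hat\phi$ equals $\int_{s>0}hG$. The function $h$ is the Poisson extension of $\phi$ for the backward heat equation, whose kernel is at most $Cs(s+|y|+|t|^{1/2})^{-n-2}$. Its nontangential maximal function is thus dominated by the parabolic Hardy--Littlewood maximal function of $\phi$. Carleson's lemma and Plancherel's theorem give
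\begin{equation}\label{hest}
\int h^2\nu\le C[\nu],\qquad\int\big(s|\nabla h|^2+s^3h_t^2\big)\le C.
\end{equation}
Here and in the rest of the proof, integrals are taken over $\{s>0\}$. In particular,
\[
\int|hf|\le\Big(\int h^2|f|\Big)^{1/2}\Big(\int|f|\Big)^{1/2}\le C\beta.
\]

For the last two terms of $\cF$ we insert $1=\partial_es$, and integrate by parts in $e$, in $t$, and again in $e$:
\begin{align*}
\int hv_e\Theta_t&=-\int s(h_ev_e+hv_{ee})\Theta_t-\int shv_e\Theta_{et},\\
-\int shv_e\Theta_{et}&=\int sh_tv_e\Theta_e-\int(h\Theta_e+sh_e\Theta_e+sh\Theta_{ee})v_t .
\end{align*}
Consequently
\begin{align*}
\int h(v_e\Theta_t-\Theta_ev_t)&=\int v_e(sh_t\Theta_e-sh_e\Theta_t)-\int sh\Theta_tv_{ee}\\
&\qquad-\int(2h\Theta_e+sh\Theta_{ee})v_t-\int sh_e\Theta_ev_t .
\end{align*}
The first integral on the right is at most $C\eta\kappa$ in absolute value, by (a), (c) and the second bound in \eqref{hest}. The second and third are at most $C(\int h^2\nu_\Theta)^{1/2}\mathbf S\le C\kappa\mathbf S$. The fourth is at most $C\kappa\mathbf S$, because $|\Theta_e|\le C\kappa$. We have shown that
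\[
\mathbf B\le C(\beta+\kappa\eta+\kappa\mathbf B+\kappa\mathbf S).
\]
Together with \eqref{Sest}, this proves the lemma when $\kappa_0$ is small.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S4}

By \eqref{scal} we may assume that $\lambda=r=1$. In this section $C$ and $c$ depend only on the data, $M$ and $L_0$. We use small parameters
\[
\kappa,\quad\kappa_1,\quad\eta,\quad\beta,\quad\delta_1,
\]
chosen in this order, each sufficiently small in terms of the preceding ones. Only the last three depend on $\varepsilon$. In particular $\kappa_1,\eta\le\kappa$, $\beta\le\kappa\eta$ and $\delta_1\le\beta^m$. Let
\[
F=\{z\in\Sigma\cap\Cy_5(z_0):\ |\mu|(\Cy_\varrho(z))\le\delta_1\varrho^{n+1}\text{ for all }\varrho>0\}.
\]
We take $(2\delta)^\vartheta=\delta_1$. By \eqref{lev3}, the set to be estimated is then contained in $F$, which we may assume to be nonempty.

We use a system of dyadic cubes on $\Sigma$ (see \cite{Ch} and \cite[Section 2]{B2}). Each generation partitions $\Sigma$ and refines the preceding one. A cube $Q$ has a size $\ell(Q)$, half that of its parent, and a center $z_Q$, with
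\[
\Sigma\cap\Cy_{c_1\ell(Q)}(z_Q)\subset Q\subset\Cy_{\ell(Q)}(z_Q),\qquad c_1=c_1(n,M)\in(0,1).
\]
Cubes of different generations are regarded as distinct, and $Q\subset Q'$ means that $Q$ equals or descends from $Q'$. Put
\[
K=10^4/c_1,\qquad\Cy_Q=\Cy_{K\ell(Q)}(z_Q),\qquad\gamma_Q=\gamma(z_Q,K\ell(Q)),
\]
and let $P_Q$ be a vertical plane that realizes $\gamma_Q$. We have $\gamma_Q\le C\gamma(z,\varrho)$ for $z\in Q$ and $2K\ell(Q)\le\varrho\le4K\ell(Q)$. Hence Definition \ref{defUR} gives
\begin{equation}\label{pack}
\sum_{Q\subset Q'}\gamma_Q^2\,\sigma(Q)\le C\sigma(Q').
\end{equation}
Two cubes are called \emph{close} if
\[
d(z_Q,z_{Q'})+\max\{\ell(Q),\ell(Q')\}\le K\min\{\ell(Q),\ell(Q')\}.
\]
In that case $\Cy_{\ell(Q')}(z_{Q'})\subset\Cy_Q\cap\Cy_{Q'}$. Every cube is close to its parent. The next lemma is standard (cf.\ \cite{DS,B2}), and we include the short proof.

\begin{lemma}\label{Lplanes}
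Suppose that $\gamma_Q$ and $\gamma_{Q'}$ are small enough, in terms of $n$ and $M$.
\begin{itemize}
\item[\rm(a)] If $z\in\Sigma\cap\Cy_{3\ell(Q)}(z_Q)$, then $\dist(z,P_Q)\le C\gamma_Q^{2/(n+3)}\ell(Q)$.
\item[\rm(b)] If $Q$ and $Q'$ are close, then the signed distances to $P_Q$ and $P_{Q'}$, suitably oriented, differ by at most $C(\gamma_Q+\gamma_{Q'})\ell(Q)$ on $\Cy_Q$. In particular $\angle(P_Q,P_{Q'})\le C(\gamma_Q+\gamma_{Q'})$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\dist(z,P_Q)\geq\varsigma\ell(Q)$ with $\varsigma\le1$, integration over $\Cy_{\varsigma\ell(Q)/2}(z)$ gives $\gamma_Q^2\geq c\varsigma^{n+3}$. This proves (a).

For (b), write $x=(y,x_n)$ and normalize so that $\ell(Q')=1$, $P_{Q'}=\{x_n=0\}$, and $y=0$ at $z_{Q'}$. The signed distance to $P_Q$ has the form $bx_n+l(y)$, with $l$ affine and $b^2+|\nabla l|^2=1$. Then $\int_{Q'}l^2d\sigma\le C(\gamma_Q+\gamma_{Q'})^2$. Suppose that $\|l\|=\sup_{|y|\le1}|l|>0$. For $\varsigma<\frac14$, the part of $Q'$ where $|x_n|\le\varsigma$ and $|l|\le\varsigma\|l\|$ is covered by $C\varsigma^{-n}$ cylinders of radius $\varsigma$, so its measure is at most $C\varsigma$. The part where $|x_n|>\varsigma$ has measure at most $C\gamma_{Q'}^2/\varsigma^2$. Thus, for a fixed small $\varsigma$, we have $|l|>\varsigma\|l\|$ on half of $Q'$. It follows that $\|l\|\le C(\gamma_Q+\gamma_{Q'})$, which gives (b).
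\end{proof}

We now attach slopes to cubes. Let $L_1=L^*(L_0)$, as in Proposition \ref{Pflat}. Let $h_0$ be admissible there for our $\beta$ and for both $L=L_0$ and $L=L_1+2$. Fix $j$ with $2^{-j}\le h_0$, and let $k_0$ be the first generation with $K\ell(Q)\le h_0$. We define by induction a family $\cG$ of cubes of generation at least $k_0$, and vectors $\xi_Q$ such that
\begin{equation}\label{flat}
\Phi(u-\xi_Q\cdot x;z_Q,K\ell(Q))\le\beta\qquad\text{for }Q\in\cG .
\end{equation}
A cube belongs to $\cG$ if it meets $F$ and each of its strict ancestors $Q'$ of generation at least $k_0$ lies in $\cG$ and has $|\xi_{Q'}|\le L_1+1$.

For the first $j$ generations, $\xi_Q$ is given by Proposition \ref{Pflat} in $\Cy_{24}(z_0)$ with $h=2^{-j}h_0/24$, and $|\xi_Q|\le L_1$. The same application gives
\begin{equation}\label{topscales}
\Phi(u;z,\varrho)\le L_1\qquad\text{for }z\in F,\quad h_0/4\le\varrho\le5 .
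\end{equation}
For a later cube $Q\in\cG$, the $j$-th ancestor $Q'$ satisfies $\Phi(u;z_{Q'},K\ell(Q'))\le L_1+2$, and we apply the proposition in $\Cy_{Q'}$ with $h=2^{-j}$. In all these applications $\theta\le C\delta_1$, because the cylinder meets $F$. By \eqref{flat},
\begin{equation}\label{step}
|\xi_Q-\xi_{Q'}|\le C\beta\le\eta\qquad\text{if }Q,Q'\in\cG\text{ are close}.
\end{equation}
In particular $|\xi_Q|\le L_1+2$ for all $Q\in\cG$.

Let $Q_0\in\cG$ satisfy $|\xi_{Q_0}|\geq1$. Its \emph{stopping cubes} are the maximal cubes $Q\in\cG$, $Q\subset Q_0$, for which one of the following holds:
\begin{gather*}
\text{(S1)}\ \sum_{Q\subset Q'\subset Q_0}\gamma_{Q'}^2>\kappa_1^2,\\
\text{(S2)}\ \ \angle(P_Q,P_{Q_0})>\kappa,\qquad\text{(S3)}\ \ |\xi_Q-\xi_{Q_0}|>\eta .
\end{gather*}
Let $\cS_i(Q_0)$ consist of the stopping cubes for which (S$i$) is the first of these conditions to hold. The following lemma is the main step.

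\begin{lemma}\label{Ltree}
We have $\sum_{Q\in\cS_2(Q_0)\cup\cS_3(Q_0)}\sigma(Q)\le\frac12\sigma(Q_0)$.
\end{lemma}

\begin{proof}
We may assume that $Q_0$ does not satisfy (S1). Let $\cT$ consist of the cubes $Q\in\cG$, $Q\subset Q_0$, that do not satisfy (S1) and are not strictly contained in a stopping cube. We discard all cubes beyond some generation. Our bounds will not depend on that generation, so this loses nothing. Thus $\cT$ is finite, and the cubes of $\cS_2\cup\cS_3$ are minimal elements of $\cT$. By \eqref{step} and Lemma \ref{Lplanes}(b),
\begin{equation}\label{tree}
|\xi_Q-\xi_{Q_0}|\le2\eta,\quad\angle(P_Q,P_{Q_0})\le2\kappa\quad(Q\in\cT),\qquad\sum_{Q\in\cT}\gamma_Q^2\mathbf 1_Q\le\kappa_1^2 .
\end{equation}

After a parabolic dilation and a rigid motion, $\ell(Q_0)=1$ and $P_{Q_0}=H$. Let $\pi$ be the projection onto $H$. For $Q\in\cT$ write $P_Q=\{x_n=l_Q(y)\}$, so that $l_{Q_0}=0$ and $|\nabla l_Q|\le C\kappa$.

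\smallskip
\noindent\textbf{1. A Whitney decomposition.} For $Q,Q'\in\cT$ we have
\begin{equation}\label{graph}
d(z_Q,z_{Q'})\le2d(\pi z_Q,\pi z_{Q'})+C\kappa\,\ell(Q).
\end{equation}
To see this, let $\hat Q$ be the smallest cube of $\cT$ that contains $Q$ and has $\ell(\hat Q)\geq d(z_Q,z_{Q'})$, or $\hat Q=Q_0$ if there is none. By Lemma \ref{Lplanes}(a) and the choice of $\kappa_1$, both centers lie within $\kappa\ell(\hat Q)$ of $P_{\hat Q}$. Their $x_n$ coordinates therefore differ by at most $C\kappa\ell(\hat Q)\le C\kappa(d(z_Q,z_{Q'})+\ell(Q))$, and \eqref{graph} follows.

Define
\[
\rho(z)=\min_{Q\in\cT}\big(d(z,\pi z_Q)+\ell(Q)\big),\qquad z=(y,s,t).
\]
This function is $1$-Lipschitz for $d$, has a positive lower bound, and satisfies $\rho\geq|s|$. Consider the standard parabolic dyadic boxes $W$ of $\RR^{n+1}$, with spatial side $\ell(W)$, time length $\ell(W)^2$ and center $z_W$. We keep the maximal ones with $\ell(W)\le c_0\inf_W\rho$, where $c_0=c_0(n)$ is small. Then $\ell(W)\approx\rho_W:=\rho(z_W)$.

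Take bump functions of product form, equal to $1$ on $\frac65W$ and supported in $\frac75W$, and divide them by their sum. This gives a smooth partition of unity $\{\chi_W\}$ with
\[
\operatorname{supp}\chi_W\subset\Cy_{\rho_W/1000}(z_W),\qquad|\nabla^i\partial_t^k\chi_W|\le C_{i,k}\,\rho_W^{-i-2k}.
\]
Each box either has a face on $H$ or lies at distance at least $\ell(W)$ from $H$. Hence
\begin{equation}\label{sindep}
\partial_s\chi_W=0\qquad\text{where }|s|\le c\rho .
\end{equation}
We write $W\sim W'$ if the supports of $\chi_W$ and $\chi_{W'}$ meet. This includes $W'=W$, and each box has at most $C$ such neighbors.

Given $W$, take a cube that attains the minimum defining $\rho_W$. Let $Q(W)$ be the largest cube of $\cT$ that contains it and has size at most $\rho_W$. Then $d(z_W,\pi z_{Q(W)})\le2\rho_W$. We call $W$ \emph{outer} if $Q(W)=Q_0$ and \emph{inner} otherwise, and \emph{active} if it has an inner neighbor. There are finitely many active boxes. For them and their neighbors,
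\[
\rho_W/3\le\ell(Q(W))\le\rho_W,
\]
and each cube of $\cT$ equals $Q(W)$ for at most $C$ of these boxes. By \eqref{graph}, the cubes $Q(W)$ and $Q(W')$ are close whenever $W\sim W'$.

\smallskip
\noindent\textbf{2. Flattening the interface.} Put
\[
\Theta=\sum_W\chi_W\,l_{Q(W)},\qquad X(y,s,t)=(y,\ s+\Theta(y,s,t),\ t).
\]
Let $\Gamma_W=\sum_{W'\sim W}\gamma_{Q(W')}$ if $W$ is active, and $\Gamma_W=0$ otherwise. Then $\Gamma_W\le C\kappa_1$. By Lemma \ref{Lplanes}(b),
\begin{equation}\label{Theta}
|\nabla^i\partial_t^k(\Theta-l_{Q(W)})|\le C\,\Gamma_W\,\rho_W^{1-i-2k}\qquad\text{on }W,\quad i+2k\le3 .
\end{equation}
In particular $\Theta\in C_c^\infty$, $|\nabla\Theta|\le C\kappa$ and $|D^2\Theta|+|\Theta_t|\le C\kappa_1/\rho$. Using \eqref{sindep} for the term $|s|^{-1}\Theta_s^2$, we also get
\begin{equation}\label{nuW}
\nu_\Theta\le C\,\Gamma_W^2/\rho_W\qquad\text{on }W .
\end{equation}
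The map $X$ is a diffeomorphism that preserves $t$, and
\begin{equation}\label{bilip}
\tfrac12d(z,z')\le d(X(z),X(z'))\le2d(z,z')\qquad\text{if }|t-t'|^{1/2}\le\rho(z)/2 .
\end{equation}

Let $r_W=\rho_W/10$ and $D_W=\Cy_{r_W}(X(z_W))$. If $X(z)\in\overline{D_W}$, then $d(z,z_W)\le\rho_W/5$ by \eqref{bilip}. Hence the sets $\overline{D_W}$ have bounded overlap. Moreover, for $W'\sim W$,
\[
X(\operatorname{supp}\chi_W)\subset\Cy_{r_W/16}(X(z_W)),\qquad\Cy_{r_W/4}(X(z_W))\subset D_W\cap D_{W'}.
\]
If $W$ is active, \eqref{Theta} and Lemma \ref{Lplanes}(a) show that $\Theta(z_W)$ differs from the $x_n$ coordinate of $z_{Q(W)}$ by at most $C\kappa\rho_W$. Thus $d(X(z_W),z_{Q(W)})\le3\rho_W$, and $\overline{D_W}\subset\Cy_{Q(W)}$.

\smallskip
\noindent\textbf{3. Gluing homogeneous solutions.} For inner $W$, let $w_W$ be given by Lemma \ref{Lcomp} in $D_W$, and put $\theta_W=\theta(X(z_W),r_W)$. Then $\theta_W\le C\delta_1$, since $Q(W)$ meets $F$. For outer $W$, let $w_W=w_0$, where $w_0$ is the affine function of slope $\xi_{Q_0}$ that realizes \eqref{flat} for $Q_0$. In this case put $\theta_W=\beta$ if $W$ is active, and $\theta_W=0$ if not. For every active $W$ we then have
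\begin{equation}\label{uw}
\fint_{D_W}|u-w_W|\le C\theta_Wr_W,\qquad\Big(\fint_{D_W}|u-w_W|^m\Big)^{1/m}\le C\beta r_W .
\end{equation}
Let $\bar\theta_W=\sum_{W'\sim W}\theta_{W'}$ if $W$ is active, and $\bar\theta_W=0$ otherwise. Then $\bar\theta_W\le C\beta$.

Let $W\sim W'$. If both are outer, then $w_W=w_{W'}$. Otherwise both are active. By \eqref{flat}, \eqref{tree} and \eqref{uw}, we can then apply Lemma \ref{Llin} in $\Cy_{r_W/4}(X(z_W))$ with $\xi=\xi_{Q(W)}$. We apply it to the pair $w_W,w_{W'}$, and also to $w_W$ and an affine function of slope $\xi_{Q(W)}$. In all cases we find, on $X(W)$,
\begin{equation}\label{wW}
|w_W-w_{W'}|_{r_W}\le C\bar\theta_W,\qquad|\nabla w_W-\xi_{Q(W)}|+r_W|D^2w_W|\le C\beta .
\end{equation}

Define the smooth function
\[
\tilde u=\sum_W(\chi_W\circ X^{-1})\,w_W,
\]
which equals $w_0$ outside a compact set. By \eqref{Theta}, $|\chi_W\circ X^{-1}|_{r_W}\le C/r_W$. On $X(W)$ we have $\tilde u-w_W=\sum_{W'\sim W}(\chi_{W'}\circ X^{-1})(w_{W'}-w_W)$. Therefore, by \eqref{wW},
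\begin{equation}\label{ut}
|\tilde u-w_W|_{r_W}\le C\bar\theta_W,\qquad|\nabla\tilde u-\xi_{Q(W)}|\le C\beta\qquad\text{on }X(W).
\end{equation}
In particular $|\nabla\tilde u-\xi_{Q_0}|\le3\eta$ everywhere, so all the gradients involved stay away from the origin. Put $f_0=\tilde u_t-\dv A(\nabla\tilde u)$. Subtracting the equation for $w_W$ in nondivergence form, and using \eqref{wW} and \eqref{ut}, we obtain
\begin{equation}\label{f0}
|f_0|\le C\bar\theta_W/\rho_W\qquad\text{on }X(W).
\end{equation}

\smallskip
\noindent\textbf{4. The equation in flat coordinates.} Let $v=(\tilde u-w_0)\circ X$. Then $v\in C_c^\infty$ and $|\nabla v|\le C\eta$. The spatial Jacobian of $X$ is $J=1+\Theta_s$, and $J\,(\tilde u_t\circ X)=Jv_t-v_s\Theta_t$. By the Piola identity, $v$ satisfies \eqref{pert} with
\[
\mathsf a=DA(\xi_{Q_0}),\qquad f=J\,(f_0\circ X),\qquad\cR=\mathcal Q(\nabla\Theta,\nabla v).
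\]
Here, with $E_Y=I+e_n\otimes Y$,
\[
\mathcal Q(Y,Z)=(\det E_Y)\,E_Y^{-1}\big(A(\xi_{Q_0}+E_Y^{-T}Z)-A(\xi_{Q_0})\big)-\mathsf aZ .
\]
On the convex set $\{|Y|\le C\kappa,\ |Z|\le C\eta\}$ the function $\mathcal Q$ has second derivatives bounded by $C$. Also $\mathcal Q(Y,0)=0$ and $D_Z\mathcal Q(0,0)=0$. Hence $|D_Z\mathcal Q|\le C\kappa$ and $|D_Y\mathcal Q|\le C\eta$ on this set. This gives conditions (a) and (d) of Lemma \ref{Ltrace}, with $C\kappa$ and $C\eta$ in place of $\kappa$ and $\eta$. By \eqref{f0}, $|sf|\le C\beta$. We claim that
\begin{equation}\label{carl}
[\nu_\Theta]\le C\kappa_1^2,\qquad[\,|f|\,]\le C\beta .
\end{equation}

Both functions are supported in a cylinder of radius $C$ centered on $H$. It is therefore enough to estimate their integrals over $\Cy_r(z)$ for $z\in H$. If $r\le\rho(z)/2$, the pointwise bounds \eqref{nuW} and \eqref{f0} suffice.

Let $r>\rho(z)/2$, and let $\mathcal W$ consist of the active boxes that meet $\Cy_r(z)$ and their neighbors. These boxes have $\rho_W\le4r$. By \eqref{graph}, all the cylinders $\Cy_{Q(W)}$ with $W\in\mathcal W$ lie in one cylinder $\Cy^*$ of radius $Cr$, which we can center at a point of $F$. By \eqref{nuW} and \eqref{tree},
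\[
\int_{\Cy_r(z)}\nu_\Theta\le C\sum_{Q\in\cT,\ Q\subset\Cy^*}\gamma_Q^2\,\sigma(Q)\le C\kappa_1^2r^{n+1}.
\]
By \eqref{f0}, $\int_{\Cy_r(z)}|f|\le C\sum_{W\in\mathcal W}\theta_Wr_W^{n+1}$. There are at most $C$ active outer boxes, and they contribute at most $C\beta r^{n+1}$. By bounded overlap, the inner boxes contribute
\[
\sum_{W\in\mathcal W\text{ inner}}|\mu|(\overline{D_W})\le C|\mu|(\Cy^*)\le C\delta_1r^{n+1}.
\]
This proves \eqref{carl}. Lemma \ref{Ltrace} now yields
\begin{equation}\label{vtrace}
\int_H|\nabla v|^2\le C(\beta+\kappa\eta)^2\le C\kappa^2\eta^2 .
\end{equation}

We also integrate the identity $|D^2\Theta|^2-(\Delta\Theta)^2=\Delta|\nabla\Theta|^2-\sum_{i,k}\partial_i\partial_k(\partial_i\Theta\,\partial_k\Theta)$ against $|s|$. This gives
\begin{equation}\label{Ttrace}
2\int_H|\nabla_y\Theta|^2\le\int|s||D^2\Theta|^2\le C\kappa_1^2 .
\end{equation}

\smallskip
\noindent\textbf{5. Conclusion.} For $Q\in\cS_2\cup\cS_3$ let $\Delta_Q=H\cap\Cy_{c_1\ell(Q)/8}(\pi z_Q)$. Every $Q'\in\cT$ either contains $Q$ or is disjoint from it. In the second case $d(z_Q,z_{Q'})\geq c_1\max\{\ell(Q),\ell(Q')\}$, so by \eqref{graph},
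\[
d(\pi z_Q,\pi z_{Q'})\geq\tfrac14c_1\max\{\ell(Q),\ell(Q')\}.
\]
Hence the sets $\Delta_Q$ are pairwise disjoint, and $c_1\ell(Q)/8\le\rho\le2\ell(Q)$ on $\Delta_Q$. It follows from this and \eqref{graph} that $Q(W)$ is close to $Q$ whenever $W$ meets $\Delta_Q$. By \eqref{Theta}, \eqref{ut}, \eqref{step} and Lemma \ref{Lplanes}(b),
\[
|\nabla_y\Theta-\nabla l_Q|\le C\kappa_1,\qquad|(\nabla\tilde u)\circ X-\xi_Q|\le C\beta\qquad\text{on }\Delta_Q .
\]
Thus $|\nabla_y\Theta|\geq\kappa/2$ on $\Delta_Q$ if $Q\in\cS_2$, and $|\nabla v|\geq\eta/4$ on $\Delta_Q$ if $Q\in\cS_3$. Since $\sigma(Q)\le C|\Delta_Q|$ and $\sigma(Q_0)\geq c$, estimates \eqref{vtrace} and \eqref{Ttrace} give
\[
\sum_{Q\in\cS_2\cup\cS_3}\sigma(Q)\le C\big(\kappa^2+\kappa_1^2/\kappa^2\big)\sigma(Q_0).
\]
Choosing first $\kappa$ and then $\kappa_1$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
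We define families $\mathcal A_1,\mathcal A_2,\dots$ of cubes, called \emph{tops}. The family $\mathcal A_1$ consists of the maximal cubes of $\cG$ with $|\xi_Q|\geq1$. The family $\mathcal A_{i+1}$ consists of the maximal cubes of $\cG$ that have $|\xi_Q|\geq1$ and are strictly contained in a stopping cube of some member of $\mathcal A_i$.

For a top $Q_0$, let $\mathcal U(Q_0)$ be the set of cubes $Q\in\cG$, $Q\subset Q_0$, that are not strictly contained in one of its stopping cubes. These sets are pairwise disjoint. By (S1),
\[
\sum_{Q\in\cS_1(Q_0)}\sigma(Q)\le\kappa_1^{-2}\sum_{Q\in\mathcal U(Q_0)}\gamma_Q^2\,\sigma(Q).
\]
Let $s_i=\sum_{Q_0\in\mathcal A_i}\sigma(Q_0)$. Then $s_1\le C$. Lemma \ref{Ltree} gives $s_{i+1}\le\frac12s_i+\kappa_1^{-2}e_i$, where $\sum_ie_i\le C$ by \eqref{pack}. Hence
\begin{equation}\label{tops}
\sum_is_i\le C\kappa_1^{-2},
\end{equation}
and this bound does not depend on $\eta$.

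Let $Z$ be the union of the cubes $Q\in\cG$ with $|\xi_Q|>L_1+1$. Fix such a cube $Q$, and let $Q_1\supset\dots\supset Q_N$ be the tops that contain it. Then $N\geq1$ and $Q\in\mathcal U(Q_N)$. By \eqref{step}, the slopes in $\mathcal U(Q_i)$ differ from $\xi_{Q_i}$ by at most $2\eta$. The parent of $Q_{i+1}$ either is a stopping cube of $Q_i$ or has a slope of modulus less than $1$. Therefore
\[
|\xi_{Q_1}|\le L_1+\eta,\qquad|\xi_{Q_{i+1}}|\le|\xi_{Q_i}|+3\eta,\qquad|\xi_Q|\le|\xi_{Q_N}|+2\eta .
\]
It follows that $N>1/(3\eta)$. By \eqref{tops}, $\sigma(Z)\le C\kappa_1^{-2}\eta$. We choose $\eta$ so that this is at most $\varepsilon\sigma(\Cy_1(z_0))$, and then choose $\beta$ and $\delta_1$.

Finally, let $z\in F\setminus Z$. Every cube $Q\ni z$ of generation at least $k_0$ belongs to $\cG$ and satisfies $\Phi(u;z_Q,K\ell(Q))\le L_1+2$. Given $\varrho\le h_0/4$, choose such a cube with $K\ell(Q)/4<\varrho\le K\ell(Q)/2$. Then $\Cy_\varrho(z)\subset\Cy_Q$, and
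\[
\Phi(u;z,\varrho)\le L_2:=4^{n+3}(L_1+2).
\]
The radii between $h_0/4$ and $5$ are covered by \eqref{topscales}. The set in the theorem is thus contained in $Z$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

We combine Theorem \ref{T1} with an exit time argument at each intrinsic level.

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Take $L_0=2^{n+4}$, and let $L_2$ be given by Theorem \ref{T1}. Fix $\Lambda=\Lambda({\rm data})$ so large that $\Lambda^\vartheta\geq L_2^m$ and $\Lambda^{\vartheta/(n+2+m)}\geq400$. For $k\geq1$ put $\lambda_k=\Lambda^k\lambda_0$, $U_k=\Cy^{\lambda_0}_{(1+2^{-k})R}(z_0)$, and
\[
O_k=\big\{z\in\Sigma\cap U_k:\ \Phi_{\lambda_k}(u;z,r)>1\text{ for some }r\text{ with }\Cy^{\lambda_k}_r(z)\Subset D\big\}.
\]
Then $\Sigma\cap D'\cap\{u^\#_{D,\lambda_0}>\lambda_k\}\subset O_k$. Comparing with $D$ by means of \eqref{lev2}, we see that
\begin{equation}\label{smallcyl}
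\Cy^{\lambda_k}_r(z)\subset D,\quad\Phi_{\lambda_k}(u;z,r)\geq1\quad\Longrightarrow\quad r\max\{1,\Lambda^{k(2-p)/2}\}\le\frac{2^{-k}R}{100}.
\end{equation}

Let $z\in O_{k+1}$, with corresponding radius $r$, and put $\varrho_z=r\max\{1,\Lambda^{(2-p)/2}\}$. By \eqref{smallcyl} at level $\lambda_{k+1}$, we have $\Cy^{\lambda_k}_{\varrho_z}(z)\Subset D$. By \eqref{lev2}, $\Phi_{\lambda_k}(u;z,\varrho_z)>L_2$.

Let $r_z\geq\varrho_z$ be the largest radius with $\Cy^{\lambda_k}_{r_z}(z)\subset D$ and $\Phi_{\lambda_k}(u;z,r_z)\geq L_0$. By \eqref{smallcyl}, $\Cy^{\lambda_k}_{25r_z}(z)\subset U_k$. By maximality, $\Phi_{\lambda_k}(u;z,24r_z)<L_0$. For $z'\in\Cy^{\lambda_k}_{r_z}(z)$ we have $\Phi_{\lambda_k}(u;z',2r_z)\geq2^{-n-3}L_0>1$. Thus
\[
\Sigma\cap\Cy^{\lambda_k}_{r_z}(z)\subset O_k .
\]

By Vitali's lemma for the metric $d_{\lambda_k}$, there is a countable disjoint subfamily $\Cy^{\lambda_k}_{r_i}(z_i)$ of these cylinders such that each $z\in O_{k+1}$ lies in some $\Cy^{\lambda_k}_{3r_i}(z_i)$ with $r_z\le2r_i$. We apply Theorem \ref{T1} to each of them with $\varepsilon=\frac12\Lambda^{-q}$, and sum over $i$. This gives
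\[
\lambda_{k+1}^q\sigma(O_{k+1})\le\tfrac12\lambda_k^q\sigma(O_k)+\Lambda^q\lambda_k^q\,\sigma(D\cap\{\MM\mu>\delta\lambda_k\}).
\]
All terms are finite, and $\sigma(O_1)\le\sigma(D)$. Summing over $k\le N$, absorbing, and letting $N\to\infty$ gives the $L^q$ estimate. Taking the maximum in place of the sum gives the $L^{q,\infty}$ estimate.

\smallskip
(ii) We first note that, at every level at which $\Sigma$ is uniformly rectifiable,
\begin{equation}\label{weakM}
\sigma(\{\MM\mu>\lambda\})\le C\lambda^{1-p}\|\mu\| .
\end{equation}
Indeed, each $z\in\Sigma$ with $\MM\mu(z)>\lambda$ is the center of a cylinder with $|\mu|(\Cy^\lambda_r(z))>\lambda r^{n+1}$. These radii are bounded, and $\sigma(\Cy^\lambda_{5r}(z))\le C\lambda^{1-p}|\mu|(\Cy^\lambda_r(z))$. Vitali's lemma gives \eqref{weakM}.

We may assume that $\mu\neq0$. Since $m<p_*$, condition \eqref{marc} implies
\[
\Phi_\lambda(u;z,r)\le C\Big(\frac{\|\mu\|}{\lambda r^{n+1}}\Big)^{\frac{n+p}{np_*}}.
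\]
Hence there is $C_1$ such that $\Phi_\lambda(u;z,r)\le1$ whenever $\lambda r^{n+1}\geq C_1\|\mu\|$. Fix $z_0\in\Sigma$ and $\lambda_0>0$, and define $R$ by $\lambda_0R^{n+1}=C_1\|\mu\|$. Part (i) applies to the corresponding cylinders $D$ and $D'$.

Suppose that $z\in D'$, $\lambda>\lambda_0$, and $\Cy^\lambda_r(z)$ is not compactly contained in $D$. Then $\tilde r\geq R$ in \eqref{lev1} with $\lambda'=\lambda_0$, so $\lambda r^{n+1}\geq C_1\|\mu\|$ and $\Phi_\lambda(u;z,r)\le1$. Consequently $u^\#\le u^\#_{D,\lambda_0}$ on $D'$. Moreover,
\[
\lambda_0^q\,\sigma(D)\le C\lambda_0^{q+1-p}\|\mu\| .
\]
As $\lambda_0\to0$, the cylinders $D'$ increase to $\RR^{n+1}$, because $2-p<\frac2{n+1}$. For $q>p-1$ the $L^q$ estimate follows from (i). For $q=p-1$, the weak type form of (i) and \eqref{weakM} give the remaining estimate.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T3}]
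We first show that on $\Sigma$,
\begin{equation}\label{Nsharp}
N(\nabla u)\le Cu^\#\ \text{ in case (i)},\qquad N_R(\nabla u)\le Cu^\#_{D,\lambda_0}\text{ on }D'\ \text{ in case (ii)}.
\end{equation}
Let $z=(x,t)\in\Sigma$, and let $\lambda$ be admissible in the infimum that defines the sharp maximal function at $z$. Let $z'=(x',t)$ satisfy $\varrho:=|x'-x|<a\,d(z',\Sigma)$. In case (ii) we also have $\varrho<R/4$, and then $\Cy^\lambda_{2\varrho}(z)\Subset D$ because $p\geq2$. In both cases $\Phi_\lambda(u;z,2\varrho)\le1$, and hence $\Phi_\lambda(u;z',\varrho/2a)\le C$.

In each of (E1)--(E3), the allowed levels satisfy $d_\lambda(z',\Sigma)\geq d(z',\Sigma)$. The closure of $\Cy^\lambda_{\varrho/2a}(z')$ therefore misses $\Sigma$. By Lemma \ref{Lcomp} with $\theta=0$, $u$ is a homogeneous solution in this cylinder. Lemma \ref{Lreg} and \eqref{scal} give $|\nabla u(z')|\le C\lambda$, which proves \eqref{Nsharp}.

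The weak type estimates follow from \eqref{Nsharp}, Theorem \ref{T2} and \eqref{weakM}.

Now let $\mu=g\sigma$. The part of $g$ with $|g|\le\lambda^{p-1}/2M$ contributes at most $\lambda r^{n+1}/2$ to $|\mu|(\Cy^\lambda_r(z))$ for $z\in\Sigma$. The proof of \eqref{weakM} thus gives
\[
\sigma(\{\MM\mu>\lambda\})\le C\lambda^{1-p}\int_{\{|g|>\lambda^{p-1}/2M\}}|g|\,d\sigma
\]
for $\lambda>\lambda_0$, where $\lambda_0=0$ in case (i). Since $q>1$, Fubini's theorem yields
\[
\int_{\lambda_0}^\infty\lambda^{q(p-1)-1}\sigma(\{\MM\mu>\lambda\})\,d\lambda\le C\int|g|^q\,d\sigma .
\]
The $L^q$ estimates follow from \eqref{Nsharp} and Theorem \ref{T2} with exponent $q(p-1)$.
\end{proof}

\end{document}
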